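\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsmath,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\cY}{\mathscr{Y}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\snc}{\mathrm{snc}}
\newcommand{\llbr}{[\negthinspace[}
\newcommand{\rrbr}{]\negthinspace]}
\newcommand{\llpar}{(\negthinspace(}
\newcommand{\rrpar}{)\negthinspace)}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sk}{Sk}
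\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\dlog}{dlog}

\newcommand{\sss}{\par\vspace{8pt}\noindent\refstepcounter{equation}{\bfseries(\theequation)}\ }

\begin{document}
\title[Smoothness of the non-archimedean SYZ fibration]{An elementary proof that the non-archimedean SYZ fibration is smooth in codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nicaise, Xu and Yu proved that the non-archimedean SYZ fibration of a maximally degenerate Calabi-Yau variety is an affinoid torus fibration outside the faces of codimension at least two of the skeleton. We give a short proof of this theorem in its full generality. The singularities of a minimal dlt-model along its strata are controlled by a Jacobian derivation, and the torus charts are extended across codimension one faces by splitting a Laurent series. We need no algebraic approximation, no inversion of adjunction or vanishing theorems, and no toric models.
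\end{abstract}

\maketitle

\section{Introduction}
\sss According to Strominger, Yau and Zaslow \cite{SYZ}, mirror symmetry should be explained by torus fibrations on Calabi-Yau manifolds close to a maximal degeneration. Kontsevich and Soibelman \cite{KoSo} proposed to look for such a fibration on the Berkovich space $X^{\an}$ of the degeneration, viewed as a variety $X$ over a field of Laurent series. Its base should be the essential skeleton $\Sk(X)$. Outside a subset of codimension two, it should be locally isomorphic to the tropicalization map of an algebraic torus.

\sss This prediction was established by Nicaise, Xu and Yu \cite[6.1]{NXY}. They attach a retraction $\rho_{\cX}\colon X^{\an}\to\Sk(X)$ to every good minimal dlt-model $\cX$ with reduced special fiber, and they study it in two stages. In the first, they show that $\cX$ is snc along every one-dimensional stratum $C$. For this purpose, $\cX$ is approximated by a family over an algebraic curve, and the dlt property is transferred by inversion of adjunction. An induction on the dimension then combines the normality of log canonical centers, the regularity of terminal singularities in codimension two, index one covers and purity of the branch locus. In the second stage, they blow up $\cX$ until the conormal bundle of $C$ is ample, and identify the formal neighbourhood of $C$ with that of a curve in a toric scheme. Mazzon and Pille-Schneider \cite{MPS} extended the second stage to toric strata of any dimension with nef conormal bundle, in models whose vertical prime divisors are Cartier; see \cite{PS,Ya} for further developments. We know of no other proof of the theorem.

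\sss The purpose of this paper is to give a simpler proof (Theorem \ref{thm:main}). We keep the division into two stages, and replace each of them by a direct computation.

For the first stage, we form the Jacobian derivation of the local equations of the components through $C$, with respect to the volume form. At a point of $C$ that is not a log canonical center, this derivation cannot vanish. A lemma of Zariski then says that $\cX$ is formally a product along $C$, so that it is no more singular at this point than at the generic point of $C$ (Proposition \ref{prop:snc}). The argument works directly over the power series ring. It also gives the irreducibility of the strata, which is needed to define $\rho_{\cX}$.

For the second stage, we never determine the formal neighbourhood of $C\cong\PP^1$. Each of the two affine lines that cover $C$ provides an evident torus chart over one side of the corresponding face of $\Sk(X)$. We correct the two charts so that they agree over the face, by means of a geometric series (Proposition \ref{prop:glue}). This requires no positivity, so the model is left unchanged.

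\sss Both computations have classical antecedents. Zariski's lemma is a basic tool in the study of the Lipman-Zariski problem \cite{Lipman}, where vector fields have been played against discrepancies in \cite{Druel,Bergner}. The relation between zeros of a vector field and discrepancies is also familiar from McQuillan's theory of rank one foliations; see \cite{CS}. The second step in the proof of Proposition \ref{prop:snc} is a relative of the fact that $d$ reduced $\Q$-Cartier boundary components through a point of a $d$-dimensional log canonical pair make this point a log canonical center; compare \cite[4.41]{Kollar}. Proposition \ref{prop:glue} is a variant of Cartan's lemma in rigid geometry \cite[\S4.5]{FvdP}.

Apart from the constructions that enter the statement of the theorem, the only result on skeleta that we import is that $\Sk(X)$ has pure dimension \cite{NiXu}, which is also an input in \cite{NXY}. The results from commutative algebra that we use are stated in \eqref{sss:algebra}.

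\subsection*{Preliminaries and notation}
\sss Let $k$ be an algebraically closed field of characteristic zero, let $R=k\llbr t\rrbr$ and let $K=k\llpar t\rrpar$, with absolute value $|\cdot|=\exp(-\ord_t)$. Throughout the paper, $X$ is a Calabi-Yau variety over $K$ of dimension $n\geq 1$: it is smooth, proper and geometrically connected, and its canonical bundle is trivial.

\sss \label{sss:model} We fix a {\em good minimal dlt-model $\cX$ of $X$ with reduced special fiber} $\cX_k$. Thus $\cX$ is a normal, proper and flat $R$-scheme with generic fiber $X$, the prime components of $\cX_k$ are $\Q$-Cartier, the pair $(\cX,\cX_k)$ is dlt, and $K_{\cX/R}+\cX_k$ is semi-ample. We write $\cX^{\snc}$ for the open locus where $\cX$ is regular and $\cX_k$ has strict normal crossings. The dlt condition means that every prime divisor over $\cX$ whose center lies in $\cX\setminus\cX^{\snc}$ has positive log discrepancy \cite[2.8]{Kollar}.

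A globally generated line bundle on $\cX$ that is trivial on $X$ is trivial, because its sections form a free $R$-module of rank one. Hence the divisor on $\cX$ of a volume form on $X$ is a rational multiple of $\cX_k$, and even an integer multiple, as $\cX_k$ is reduced. We can therefore fix a volume form $\omega$ on $X$ that generates $\omega_{\cX/R}$.

\section{The essential skeleton and the SYZ fibration}
\sss \label{sss:skeleton} A {\em stratum} of $\cX_k$ is a connected component of an intersection of prime components of $\cX_k$. We will see in Corollary \ref{cor:strata} that every stratum is irreducible and meets $\cX^{\snc}$. So the strata of dimension $d$ correspond bijectively to the faces of dimension $n-d$ of the dual intersection complex $\Delta(\cX^{\snc})$ of $\cX^{\snc}_k$. The relative interior of a face $\tau$ is denoted by $\mathring{\tau}$.

Monomial valuations embed $\Delta(\cX^{\snc})$ into $X^{\an}$, and the image is the essential skeleton $\Sk(X)$; see \cite[3.3.3]{NiXu}, and \cite[2.2]{NXY} for the present setting. We identify these two spaces. Since $\cX_k$ is reduced, the canonical piecewise integral affine structure on $\Sk(X)$ is the one defined by the barycentric coordinates on the faces \cite[\S3.2]{MuNi}.

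\sss \label{sss:rho} We recall the definition of the {\em non-archimedean SYZ fibration} $\rho_{\cX}\colon X^{\an}\to\Sk(X)$ from \cite[2.5]{NXY}. Let $\red\colon X^{\an}\to\cX_k$ be the reduction map. Given $p\in X^{\an}$, let $E_1,\ldots,E_r$ be the components of $\cX_k$ through $\red(p)$, and let $\tau$ be the face attached to the smallest stratum containing $\red(p)$. Take $\ell>0$ such that each $\ell E_i$ has a local equation $f_i$ at $\red(p)$. Then $\rho_{\cX}(p)$ is the point of $\mathring{\tau}$ with barycentric coordinates
$$-\frac{1}{\ell}\ln|f_i(p)|,\qquad i=1,\ldots,r.$$
The same formula, with values in the closed face $\tau$, describes $\rho_{\cX}$ on the inverse image under $\red$ of a small open neighbourhood of $\red(p)$. These inverse images are closed and finitely many of them cover $X^{\an}$, so $\rho_{\cX}$ is continuous.

\sss \label{sss:pure} The variety $X$ is called {\em maximally degenerate} if $\dim\Sk(X)=n$ and $X$ admits a semistable snc-model over $R$. If, in addition, $X$ is projective, then $\Sk(X)$ is an $n$-dimensional pseudomanifold \cite[4.2.4(3)]{NiXu}. We only need the following consequence: every face of $\Delta(\cX^{\snc})$ lies in a face of dimension $n$.

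\section{Gluing affinoid torus fibrations}
\sss \label{sss:fibration} Let $T=\Spec K[\chi_0^{\pm1},\ldots,\chi_{n-1}^{\pm1}]$, and consider the map
$$\trop=(-\ln|\chi_0|,\ldots,-\ln|\chi_{n-1}|)\colon T^{\an}\to\R^n.$$
We denote the coordinates on $\R^n$ by $u_0,\ldots,u_{n-1}$, and we set $T(P)=\trop^{-1}(P)$ for $P\subset\R^n$. A continuous map from a $K$-analytic space to a topological space is an $n$-dimensional {\em affinoid torus fibration} if, locally on the target, it is isomorphic to $T(W)\to W$ for some open $W\subset\R^n$. The target then carries an integral affine structure, whose affine functions are the functions $-\ln|h|$ with $h$ an invertible analytic function. In a chart $W$, these are exactly the functions that are locally affine with coefficients in $\Z$ \cite[\S4.1]{KoSo}.

\sss If $P\subset\R^n$ is a product of compact intervals with rational endpoints (possibly reduced to points), then $T(P)$ is affinoid. Its functions are the Laurent series $\sum_{m\in\Z^n}c_m\chi^m$ over $K$ with $|c_m|\,\|\chi^m\|\to0$, and the supremum norm is given by
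\begin{equation}\label{eq:norm}
\Big\|\sum_m c_m\chi^m\Big\|=\max_m|c_m|\,\|\chi^m\|,\qquad \|\chi^m\|=\max_{u\in P}\,\exp(-\langle m,u\rangle).
\end{equation}
For $q<1$, the functions $h$ with $\|h-1\|\leq q$ form a multiplicative group. As $k$ has characteristic zero, the power series $\log$ and $\exp$ identify it with the additive group of functions of norm at most $q$.

\begin{prop}\label{prop:glue}
Let $V\subset\R^n$ be open, and set $V_{\pm}=V\cap\{\pm u_0\geq0\}$. Let $Y$ be a separated $K$-analytic space and let $f\colon Y\to V$ be a continuous map such that $f^{-1}(V_+)$ and $f^{-1}(V_-)$ are analytic domains. Assume that there are isomorphisms
\begin{align*}
x=(x_0,\ldots,x_{n-1})&\colon f^{-1}(V_+)\to T(V_+),\\
z=(z_0,\ldots,z_{n-1})&\colon f^{-1}(V_-)\to T(V_-)
\end{align*}
over $V_+$ and $V_-$, respectively, such that $|z_i/x_i-1|<1$ on $f^{-1}(V_+\cap V_-)$ for all $i$. Then every point of $V$ has an open neighbourhood $W$ such that $f^{-1}(W)$ is isomorphic to $T(W)$ over $W$.
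\end{prop}
\begin{proof}
Only the points with $u_0=0$ need to be considered. Such a point lies in the interior $W$ of a rational box $P=[-\varepsilon,\varepsilon]\times Q$ contained in $V$. Set $P_{\pm}=P\cap V_{\pm}$ and $P_0=\{0\}\times Q$. Let $A_+$, $A_-$ and $A_0$ be the algebras of functions on the affinoid domains $f^{-1}(P_+)$, $f^{-1}(P_-)$ and $f^{-1}(P_0)$, with their supremum norms. By compactness, there is a $q<1$ such that $\|z_i/x_i-1\|\leq q$ in $A_0$ for all $i$. Then $\|z^m/x^m-1\|\leq q$ for all $m\in\Z^n$.

For $h=\sum_m c_mx^m$ in $A_0$, we put
$$h^+=\sum_{m_0\geq0}c_mx^m\in A_+,\qquad h^-=\sum_{m_0<0}c_mz^m\in A_-.$$
Each monomial in these sums reaches its maximal absolute value over $P_0$. So both series converge, and $\|h^{\pm}\|\leq\|h\|$. In $A_0$ we have, by \eqref{eq:norm},
$$\|h-h^+-h^-\|=\Big\|\sum_{m_0<0}c_m(x^m-z^m)\Big\|\leq q\|h\|.$$
Thus the operator $h\mapsto h^++h^-$ on $A_0$ is an isometry, and it is inverted by a geometric series. In particular, there are elements $h_i\in A_0$ of norm at most $q$ such that $h_i^++h_i^-=\log(z_i/x_i)$. The functions
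$$x_i\exp(h_i^+)\in A_+\qquad\text{and}\qquad z_i\exp(-h_i^-)\in A_-$$
agree in $A_0$, and glue to an invertible function $w_i$ on $f^{-1}(P)$. The exponentials have absolute value one everywhere, so $w=(w_0,\ldots,w_{n-1})$ is a morphism $f^{-1}(P)\to T(P)$ over $P$.

In $A_+$ we have $\|w^m/x^m-1\|\leq q$ for all $m$. By \eqref{eq:norm}, the map $w^{\ast}\colon\cO(T(P_+))\to A_+$ differs from the isometric isomorphism $x^{\ast}$ by an operator of norm at most $q$. It is therefore an isomorphism. The same holds over $P_-$, with $z$ in the place of $x$. Since $T(P_+)$ and $T(P_-)$ form an affinoid cover of $T(P)$, the morphism $w$ is an isomorphism, and it remains to restrict it over $W$.
\end{proof}

\section{Strata of minimal dlt-models in codimension one}
\sss \label{sss:algebra} In this section we prove that $\cX$ is snc in codimension one along each stratum of $\cX_k$. Besides the standard properties of excellent rings and flat morphisms, we use three classical facts about a Noetherian local $\Q$-algebra $(A,\fm)$.
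\begin{itemize}
\item[(a)] {\em Existence of reductions} \cite[14.14]{Matsumura}. If $\dim A=1$, then $\fm^N=g\fm^{N-1}$ for some $g\in\fm$ and some $N\geq1$.
\item[(b)] {\em Zariski's lemma} \cite[Lemma 4]{Zariski}. If $A$ is complete, $\partial$ is a derivation of $A$ and $g\in\fm$ satisfies $\partial g=1$, then $A$ is the power series ring $B\llbr g\rrbr$ over $B=\ker\partial$, and $\partial=d/dg$.
\item[(c)] {\em Grothendieck's connectedness theorem} \cite[XIII.2.1]{SGA2}. If $A$ is a complete domain of dimension at least $r+2$ and $f_1,\ldots,f_r\in\fm$, then the punctured spectrum of $A/(f_1,\ldots,f_r)$ is connected.
\end{itemize}

\sss We use differential forms over $k$, with the convention that power series in $t$ are differentiated term by term. Thus the module of differentials of $R[T_1,\ldots,T_s]/I$ is generated by $dt,dT_1,\ldots,dT_s$, with relations $dh=0$ for $h\in I$; see \cite[Appendix A]{dFEM}. We write $\dlog h=dh/h$. The $(n+1)$-form
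$$\theta=\dlog t\wedge\omega$$
generates $\cO_{\cX}(K_{\cX/R}+\cX_k)$, by \eqref{sss:model}.

By a {\em vertical divisor over} $\cX$ we mean a prime component $F$ of the special fiber of a normal scheme $\cY$ that is birational and of finite type over $\cX$. Let $\pi$ be a uniformizer of $\cO_{\cY,F}$, and let $w_1,\ldots,w_n\in\cO_{\cY,F}$ lift a transcendence basis of $k(F)$ over $k$. Then $d\pi,dw_1,\ldots,dw_n$ form a basis of the module of differentials of $\cO_{\cY,F}$. So the log discrepancy $a(F)$ of $F$ with respect to $(\cX,\cX_k)$ is given by
$$\theta=(\text{unit})\cdot\pi^{a(F)}\dlog\pi\wedge dw_1\wedge\cdots\wedge dw_n.$$
It is zero for the components of $\cX_k$, and positive if the center of $F$ lies outside $\cX^{\snc}$.

\begin{lemma}\label{lem:log}
Let $F$ be a vertical divisor over $\cX$. Let $h_0,\ldots,h_n$ be non-zero rational functions on $X$, and write $\dlog h_0\wedge\cdots\wedge\dlog h_n=J\theta$. Then $\ord_FJ\geq-a(F)$. Equality holds if $\ord_Fh_0\neq0$ and $h_1,\ldots,h_n$ restrict to a transcendence basis of $k(F)$ over $k$.
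\end{lemma}
\begin{proof}
Writing $h_i$ as a unit times a power of $\pi$, we see that $\dlog h_i$ is a linear combination of $\dlog\pi,dw_1,\ldots,dw_n$ over $\cO_{\cY,F}$, in which the coefficient of $\dlog\pi$ is congruent to $\ord_Fh_i$ modulo $\pi$. This gives the inequality. For the equality, take $w_i=h_i$ for $i\geq1$, and note that $\ord_Fh_0$ is invertible in $k$.
\end{proof}

\begin{prop}\label{prop:snc}
Let $\xi$ be a point of $\cX_k$, not necessarily closed, and write $\dim\cO_{\cX,\xi}=r+1$. If $\xi$ lies on at least $r$ prime components of $\cX_k$, then $\xi\in\cX^{\snc}$.
\end{prop}
\begin{proof}
We use induction on $r$. The case $r=0$ holds because $\cX$ is normal and $\cX_k$ is reduced. Let $r\geq1$, and suppose that $\xi\notin\cX^{\snc}$. Write $A=\cO_{\cX,\xi}$, with maximal ideal $\fm$ and residue field $\kappa$. Choose distinct components $E_1,\ldots,E_r$ through $\xi$, an integer $\ell>0$ such that every $\ell E_i$ is Cartier at $\xi$, and equations $f_i\in A$ for the divisors $\ell E_i$. Set $I=(f_1,\ldots,f_r)$.

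A minimal prime of $I$ has height at most $r$, so it belongs to $\cX^{\snc}$ by the induction hypothesis. It follows that its height is exactly $r$, and that it lies on no component of $\cX_k$ other than $E_1,\ldots,E_r$. In particular, $\dim A/I=1$.

\smallskip
{\em Step 1: the derivation.} Let $s_1,\ldots,s_{n-r}\in A^{\ast}$ lift a transcendence basis of $\kappa$ over $k$. Define a derivation $\delta$ of the function field of $X$ by
$$dh\wedge\dlog f_1\wedge\cdots\wedge\dlog f_r\wedge\dlog s_1\wedge\cdots\wedge\dlog s_{n-r}=\delta(h)\,\theta.$$
Let $h$ be a non-zero element of $A$. On $\Spec A[1/t]$, the functions $f_i$ and $s_j$ are invertible and $\theta$ generates the forms of top degree, so $\delta(h)\in A[1/t]$. Along every component of $\cX_k$, the function $\delta(h)/h$ has non-negative order, by Lemma \ref{lem:log}. Since $A$ is normal, we obtain
$$\delta(A)\subset A\qquad\text{and}\qquad\delta(t)\in tA.$$
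It is clear that $\delta(f_i)=0$ for all $i$.

\smallskip
{\em Step 2: there is an element $g\in\fm$ such that $\delta(g)$ is a unit.} Applying (a) to $A/I$, we find $g\in\fm$ and $N\geq1$ such that
\begin{equation}\label{eq:reduction}
\fm^N\subset g\fm^{N-1}+I.
\end{equation}
The ideal $(g^N,f_1,\ldots,f_r)$ is then $\fm$-primary, and its normalized blow-up is finite over $\PP^r_A$. Let $F$ be a prime component of the exceptional divisor. It defines a vertical divisor over $\cX$ with center $\xi$, so that $a(F)>0$. By the dimension formula, $F$ has dimension $r$ over $\kappa$. Thus the finite morphism $F\to\PP^r_{\kappa}$ is surjective. This means that the functions $f_i/g^N$ are units at the generic point of $F$ and that, together with the $s_j$, they restrict to a transcendence basis of $k(F)$ over $k$.

Write $v=\ord_F$, and let $v(\fm)$ be the minimum of $v$ on $\fm$. As $v(f_i)=Nv(g)$, the inclusion \eqref{eq:reduction} yields
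$$Nv(\fm)\geq\min\{v(g)+(N-1)v(\fm),\,Nv(g)\},$$
and therefore $v(g)=v(\fm)$. Replacing $f_i$ by $f_i/g^N$ does not change the wedge product that defines $\delta(g)$. So the case of equality in Lemma \ref{lem:log} applies with $h_0=g$, and gives
$$v(\delta(g))=v(g)-a(F)<v(\fm).$$
Hence the element $\delta(g)$ of $A$ does not lie in $\fm$.

\smallskip
{\em Step 3: the product structure.} The derivation $\delta(g)^{-1}\delta$ extends to the completion $\widehat{A}$. By (b), we have $\widehat{A}=B\llbr g\rrbr$, where the kernel $B$ of this derivation contains $f_1,\ldots,f_r$. By Step 1, $dt/dg=ht$ for some $h\in\widehat{A}$. If $H\in g\widehat{A}$ is the primitive of $h$ with respect to $g$, then $t_0=t\exp(-H)$ lies in $B$ and generates $t\widehat{A}$.

The ring $B\cong\widehat{A}/(g)$ is Noetherian and local, and its maximal ideal $\fn$ is the radical of $(f_1,\ldots,f_r)B$. So the radical of $I\widehat{A}$ is the prime ideal $\fq=\fn\widehat{A}$. Let $\fp$ be the radical of $I$. Since $A$ is excellent, $\fp\widehat{A}$ is radical, and thus equal to $\fq$. In particular, $\fp=\fq\cap A$ is the unique minimal prime of $I$. We now have flat local homomorphisms
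\begin{equation}\label{eq:flat}
A_{\fp}\longrightarrow\widehat{A}_{\fq}\longleftarrow B
\end{equation}
whose closed fibers are fields. The source of such a homomorphism is regular if and only if its target is \cite[23.7]{Matsumura}. We know that $A_{\fp}$ is regular. Hence $B$ is regular, and so are $\widehat{A}=B\llbr g\rrbr$ and $A$.

The divisors $E_i$ are therefore Cartier at $\xi$, and we may repeat the above construction with $\ell=1$. Because $\fp$ is an snc point of height $r$, we then have
$$\fp A_{\fp}=(f_1,\ldots,f_r)A_{\fp}\qquad\text{and}\qquad tA_{\fp}=f_1\cdots f_rA_{\fp}.$$
Extend these equalities along the first map in \eqref{eq:flat} and contract them along the second, which is faithfully flat. We get $\fn=(f_1,\ldots,f_r)B$ and $t_0B=f_1\cdots f_rB$. So $(f_1,\ldots,f_r,g)$ is a regular system of parameters in $A$, and $t$ is a unit times $f_1\cdots f_r$. This contradicts the assumption that $\xi\notin\cX^{\snc}$.
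\end{proof}

\begin{cor}\label{cor:strata}
Every stratum $S$ of $\cX_k$ is irreducible, and $\cX^{\snc}$ contains all the points of codimension at most one in $S$. In particular, the one-dimensional strata are contained in $\cX^{\snc}$.
\end{cor}
\begin{proof}
Let $S$ be a connected component of $E_1\cap\cdots\cap E_r$, for distinct components $E_i$ of $\cX_k$. Locally, it is the zero set of $r$ functions $f_1,\ldots,f_r$, so its irreducible components have codimension at most $r$ in $\cX$. By Proposition \ref{prop:snc}, every point $\xi\in S$ with $\dim\cO_{\cX,\xi}\leq r+1$ lies in $\cX^{\snc}$. It remains to prove irreducibility.

If $S$ is reducible, let $\xi$ be a generic point of the locus where two or more of its irreducible components meet. Then the punctured spectrum of $\cO_{S,\xi}$ is disconnected, and hence so is that of $\widehat{\cO}_{\cX,\xi}/(f_1,\ldots,f_r)$. Moreover, $\xi\notin\cX^{\snc}$, so that $\dim\cO_{\cX,\xi}\geq r+2$. But $\widehat{\cO}_{\cX,\xi}$ is a domain, because $\cX$ is normal and excellent. This contradicts (c).
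\end{proof}

The strata of $\cX_k$ are thus the closures of the strata of $\cX^{\snc}_k$, that is, the log canonical centers of $(\cX,\cX_k)$ in $\cX_k$. This is the condition under which $\rho_{\cX}$ is defined in \cite[2.3]{NXY}.

\section{Coordinates along one-dimensional strata}
\sss \label{sss:curve} Let $\tau$ be an $(n-1)$-dimensional face of $\Delta(\cX^{\snc})$ that lies in some $n$-dimensional face. Let $C$ be the corresponding stratum, and let $E_1,\ldots,E_n$ be the components of $\cX_k$ that contain $C$. By Corollary \ref{cor:strata}, $C$ is a smooth, proper and connected curve in $\cX^{\snc}$. The remaining components of $\cX_k$ cut out a reduced divisor $D$ on $C$, which is non-zero by our assumption on $\tau$. The adjunction formula on the regular scheme $\cX^{\snc}$ gives
$$K_C+D\sim(K_{\cX/R}+\cX_k)|_C\sim0.$$
Hence $C\cong\PP^1_k$, and $D$ consists of two points $c_+$ and $c_-$. They correspond to the two $n$-dimensional faces $\sigma_+$ and $\sigma_-$ that contain $\tau$. We set
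$$C_{\pm}=C\setminus\{c_{\mp}\}\cong\A^1_k,\qquad U_{\pm}=\mathring{\sigma}_{\pm}\cup\mathring{\tau},\qquad U=U_+\cup U_-.$$
The set $U$ is the open star of $\tau$ in $\Sk(X)$, and $\rho_{\cX}^{-1}(U_{\pm})=\red^{-1}(C_{\pm})$.

Number the vertices of $\sigma_{\pm}$ from $0$ to $n$, in such a way that vertex $j$ corresponds to $E_j$ for $j\geq1$. The barycentric coordinates with indices $0,\ldots,n-1$ define homeomorphisms
$$\alpha_{\pm}\colon U_{\pm}\to\Sigma=\{u\in\R^n\mid u_0\geq0,\ u_1,\ldots,u_{n-1}>0,\ u_0+\cdots+u_{n-1}<1\}.$$
They agree on $\mathring{\tau}$, which is mapped onto $\Sigma\cap\{u_0=0\}$.

\begin{prop}\label{prop:charts}
Set $b_j=-(C\cdot E_j)$, and define $L\in\mathrm{GL}_n(\Z)$ by
$$L(u)=(-u_0,\,u_1+b_1u_0,\,\ldots,\,u_{n-1}+b_{n-1}u_0).$$
The sets $\rho_{\cX}^{-1}(U_{\pm})$ are analytic domains in $X^{\an}$, and there are isomorphisms
$$x\colon\rho_{\cX}^{-1}(U_+)\to T(\Sigma),\qquad z\colon\rho_{\cX}^{-1}(U_-)\to T(L(\Sigma)),$$
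lying over $\alpha_+$ and $L\circ\alpha_-$, respectively, such that $|z_i/x_i-1|<1$ on $\rho_{\cX}^{-1}(\mathring{\tau})$ for $0\leq i\leq n-1$.
\end{prop}
\begin{proof}
Let $\fX_{\pm}$ be the formal completion of $\cX$ along $C_{\pm}$. This is an affine formal scheme, whose generic fiber is the analytic domain $\red^{-1}(C_{\pm})$ \cite[1.3]{Berkovich}. Every line bundle on $\fX_+$ is trivial, because a generator on $C_+\cong\A^1_k$ lifts to $\fX_+$. So we can choose equations $x_1,\ldots,x_n$ for $E_1,\ldots,E_n$ on $\fX_+$. Then $x_0=t/(x_1\cdots x_n)$ is an equation for the rest of $\cX_k$. Its restriction to $C_+$ has a single, simple zero, and is therefore a coordinate on this affine line. Since $x_1,\ldots,x_n$ is a regular sequence that generates the ideal of $C_+$, comparing associated graded rings shows that
$$\cO(\fX_+)=k[x_0]\llbr x_1,\ldots,x_n\rrbr=R\{x_0\}\llbr x_1,\ldots,x_n\rrbr/(t-x_0\cdots x_n).$$
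The generic fiber is thus given by $|x_0|\leq1$, $|x_j|<1$ for $j\geq1$, and $x_0\cdots x_n=t$. In other words, $x=(x_0,\ldots,x_{n-1})$ identifies it with $T(\Sigma)$. This isomorphism lies over $\alpha_+$, by the definition of $\rho_{\cX}$. In the same way, we obtain functions $y_0,\ldots,y_n$ on $\fX_-$ and an isomorphism $(y_0,\ldots,y_{n-1})\colon\rho_{\cX}^{-1}(U_-)\to T(\Sigma)$ over $\alpha_-$.

On $\fX_+\cap\fX_-$, the functions $x_0$, $y_0$ and $y_j/x_j$ are invertible. Consider their restrictions to $C_+\cap C_-$. Up to factors in $k^{\ast}$, that of $y_0$ is $x_0^{-1}$, and that of $y_j/x_j$ is $x_0^{b_j}$ for $j\geq1$, because $x_j$ and $y_j$ trivialize the line bundle $\cO_C(-E_j)$ of degree $b_j$ on $C_+$ and $C_-$. So there are constants $\lambda_i\in k^{\ast}$ such that, if we put
$$z_0=\lambda_0y_0^{-1},\qquad z_j=\lambda_jy_0^{b_j}y_j\quad(1\leq j\leq n-1),$$
then each $z_i/x_i-1$ is a regular function on $\fX_+\cap\fX_-$ that vanishes on $C_+\cap C_-$. Its absolute value is less than one at every point of the generic fiber $\rho_{\cX}^{-1}(\mathring{\tau})$. Finally, the substitution $y\mapsto z$ is an automorphism of $T^{\an}$ that lies over $L$.
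\end{proof}

\section{Smoothness of the SYZ fibration in codimension one}
\begin{theorem}[Nicaise--Xu--Yu]\label{thm:main}
Let $X$ be an $n$-dimensional projective Calabi-Yau variety over $K$ that is maximally degenerate, and let $\cX$ be a good minimal dlt-model of $X$ with reduced special fiber. Denote by $Z\subset\Sk(X)$ the union of the faces of $\Delta(\cX^{\snc})$ of codimension at least two. Then the restriction of
$$\rho_{\cX}\colon X^{\an}\to\Sk(X)$$
over $\Sk(X)\setminus Z$ is an $n$-dimensional affinoid torus fibration. The integral affine structure that it induces on $\Sk(X)\setminus Z$ has the same piecewise integral affine functions as the canonical piecewise integral affine structure of $\Sk(X)$.
\end{theorem}
\begin{proof}
By \eqref{sss:pure}, every $(n-1)$-dimensional face $\tau$ satisfies the assumption in \eqref{sss:curve}. The open stars $U$ of these faces cover $\Sk(X)\setminus Z$, so it is enough to work over one of them.

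The map $L$ in Proposition \ref{prop:charts} fixes the hyperplane $u_0=0$ pointwise and exchanges its two sides. Hence $V=\Sigma\cup L(\Sigma)$ is open in $\R^n$, with $V_+=\Sigma$ and $V_-=L(\Sigma)$, and the maps $\alpha_+$ and $L\circ\alpha_-$ glue to a homeomorphism $\varphi\colon U\to V$. Proposition \ref{prop:charts} says precisely that
$$\varphi\circ\rho_{\cX}\colon\rho_{\cX}^{-1}(U)\to V$$
satisfies the hypotheses of Proposition \ref{prop:glue}. Therefore $\rho_{\cX}$ is an $n$-dimensional affinoid torus fibration over $U$, and $\varphi$ is a chart for the induced integral affine structure. On each of the two faces $\sigma_{\pm}$, this chart differs from the barycentric coordinates by an element of $\mathrm{GL}_n(\Z)$. By \eqref{sss:skeleton}, it defines the same piecewise integral affine functions as the canonical structure.
\end{proof}

\sss The chart $\varphi$ describes the integral affine structure on the whole open star of $\tau$ in terms of the model $\cX$ itself. Let $v_1,\ldots,v_n$ be the vertices of $\tau$, and let $v_{\pm}$ be the remaining vertex of $\sigma_{\pm}$. If we extend $\varphi$ affinely to each of the two faces separately, then $\varphi(v_n)=0$ and
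$$\varphi(v_+)+\varphi(v_-)=-\sum_{j=1}^n(C\cdot E_j)\,\varphi(v_j).$$
This is the relation that defines the fan in the proof of \cite[5.4]{NXY}. Here it is obtained without any condition on the signs of the intersection numbers.

\end{document}
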